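# Normality of orbit closures for the representations associated to gradings of classical Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\mathbb Z$-grading of a classical Lie algebra we determine which orbit closures in $\mathfrak g_1$ are normal, and we show that all of them have Du Bois singularities. We do the same for the orbits of the orthogonal group on the flag variety of $GL_n$. For gradings of arbitrary type we prove a numerical condition which implies normality and rational singularities. It holds in any representation of a reductive group, and it extends Kempf's collapsing theorem to bundles that are not semisimple.

## Introduction

Let $\mathfrak g=\bigoplus_{i\in\mathbb Z}\mathfrak g_i$ be a graded simple complex Lie algebra. By a theorem of Vinberg [V75], the connected group $G_0$ with Lie algebra $\mathfrak g_0$ has finitely many orbits in $\mathfrak g_1$. Kraśkiewicz and Weyman [KW12], [KW13] tabulated the singularities of the orbit closures for the gradings of $G_2$, $F_4$, $E_6$, $E_7$ defined by one simple root. They decided normality orbit by orbit, with the help of a computer.

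For the infinite series the picture was incomplete. In type $A$ all orbit closures are normal [ADK81]. In types $B$, $C$, $D$ the gradings form two families, which we call alternating and symmetric. In the alternating family the orbit closures are again normal. The symmetric family, which includes all gradings of type $B$, contains non-normal ones. Lovett [Lo07] studied the gradings defined by one simple root. Kinser, Lanini and Rajchgot [KLR24] related the general case to $O_n$-orbit closures in the flag variety, and left the characterization of the normal ones open.

On flag varieties, non-normal orbit closures of symmetric subgroups were found by Barbasch and Evens [BE94]. Further examples are due to Pin [P01] and to Brion [B01], who also gave a sufficient condition for normality. We know of no earlier classification for $O_n$. Related classifications for nilpotent matrices are those of Kraft and Procesi [KP82] and Trevisiol [T21].

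Our main result is the solution of both problems.

* The closure of the $O_n$-orbit attached to an involution $y$ is normal if and only if there is no $i$ with $y(i)<i$ and $y(i+1)>i+1$ (Theorem 1.2).
* For a symmetric grading, the normality of $\overline{G_0e}$ is decided by a simple rule on the graded Jordan chains of $e$ (Theorem 1.1).

The idea is to realize each orbit closure as a log canonical centre. This makes it seminormal, and it remains to count its branches. The same idea gives a sufficient condition for normality in every type, including $E_8$, which needs no calculation of cohomology (Theorem 6.1). We do not obtain a complete classification in the exceptional types.

Section 1 states the classification, and section 2 recalls the facts we need about log canonical centres. Sections 3 and 4 treat the flag variety, and section 5 transfers the result to gradings. Section 6 contains the general criterion. We work over $\mathbb C$.

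## §1. The representations and their orbits

Let $\mathfrak g=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. A grading of $\mathfrak g$ comes from a decomposition $V=\bigoplus V_a$ in which $V_a$ is dual to $V_{-a}$. The index $a$ runs either over $\mathbb Z$ or over $\frac12+\mathbb Z$.

| $\mathfrak g$ | $a\in\mathbb Z$ | $a\in\frac12+\mathbb Z$ |
|---|---|---|
| $\mathfrak{so}(V)$ | symmetric | alternating |
| $\mathfrak{sp}(V)$ | alternating | symmetric |

For the alternating gradings every orbit closure is normal with rational singularities [KLR24], hence Du Bois. So we assume that the grading is symmetric.

Let $L$ be the group of graded isometries of $V$. We may take $G_0=L^\circ$. An element $e\in\mathfrak g_1$ splits $V$ into graded Jordan chains. We write $[a,b]$ for a chain which starts in degree $a$ and ends in degree $b$, and $m[a,b]$ for its multiplicity. The multiplicities determine the $L$-orbit of $e$ [DW02]. The chains $[-q,q]$ are called *centred*.

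A number $q\ge0$ is a *defect* of $e$ if
$$m[-q,q]=0\qquad\text{and}\qquad m[-p,q]\neq0\ \text{ for some }p>q .$$

**Theorem 1.1.** *Consider a symmetric grading and an element $e\in\mathfrak g_1$ with $k$ defects. Put $k'=k-1$ if $\mathfrak g=\mathfrak{so}(V)$, $k\geq1$ and $e$ has no centred chain. Otherwise put $k'=k$.*

*a) The variety $\overline{G_0e}$ has Du Bois singularities. In particular it is seminormal.*

*b) The largest number of analytic branches of $\overline{G_0e}$ at a point is $2^{k'}$.*

*c) The variety $\overline{G_0e}$ is normal if and only if $k'=0$.*

Now let $E$ be an $n$-dimensional space with a nondegenerate symmetric form. Let $K=O(E)$, and let $\mathcal B$ be the variety of flags $0=F_0\subset\dots\subset F_n=E$.

We use the following standard facts [RS90]. The $K$-orbits $\mathcal O_y$ in $\mathcal B$ are indexed by the involutions $y\in S_n$. A flag lies in $\mathcal O_y$ when it has an adapted basis $e_1,\dots,e_n$ with $\langle e_i,e_j\rangle=\delta_{j,y(i)}$. We have $\mathcal O_z\subset\overline{\mathcal O}_y$ if and only if $z\geq y$ in the Bruhat order. The orbit $\mathcal O_y$ is connected if $y$ has a fixed point. Otherwise it has two components, exchanged by reflections.

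Call $i$ an *opener* of $y$ if $y(i)>i$, and a *closer* if $y(i)<i$. A *valley* is a pair $(i,i+1)$ in which $i$ is a closer and $i+1$ is an opener.

**Theorem 1.2.** *Let $y$ be an involution with $k$ valleys.*

*a) The variety $\overline{\mathcal O}_y$ and its irreducible components have Du Bois singularities.*

*b) The largest number of analytic branches of $\overline{\mathcal O}_y$ at a point is $2^k$. The variety $\overline{\mathcal O}_y$ is normal if and only if $k=0$.*

*c) Suppose that $y$ has no fixed point and $k\geq1$. For each of the two components of $\overline{\mathcal O}_y$ the largest number of branches is $2^{k-1}$, and the component is normal if and only if $k=1$.*

For example, the first non-normal closures of $SO_n$-orbits occur for $n=5$. They correspond to $21435$, $13254$, $32154$ and $21543$.

## §2. Log canonical centres

Let $X$ be smooth and let $\Delta=\sum c_i\operatorname{div}(f_i)$ be an effective $\mathbb Q$-divisor. The pair $(X,\Delta)$ is *log canonical* if all log discrepancies are nonnegative. Equivalently, $\prod|f_i|^{-2\tau c_i}$ is locally integrable for all $0<\tau<1$. This is a closed condition on the $c_i$. A *log canonical centre* is the centre on $X$ of a divisorial valuation with log discrepancy zero. The same notions apply to rational powers of ideals.

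If a monomial valuation $v$ has weights $w_j$ on the coordinates, its log discrepancy is $\sum w_j-\sum c_iv(f_i)$.

**Theorem 2.1.** *Let $(X,\Delta)$ be log canonical, and let $Z$ be a reduced union of log canonical centres.*

*a) (Kollár–Kovács [KK10]) $Z$ is Du Bois.*

*b) ([KK10]) Let $f$ be a proper surjective morphism with connected fibres from $X$ to a normal variety. If $K_X+\Delta\sim_{\mathbb Q}0$, then $f(Z)$ is Du Bois.*

*c) (Ambro [A03], Fujino [F11]) Let $X$ be projective over an affine variety, and let $\mathcal L$ be a line bundle with $\mathcal L-(K_X+\Delta)$ ample. Then $H^i(X,\mathcal I_Z\otimes\mathcal L)=0$ for $i>0$.*

Du Bois varieties are seminormal. A seminormal variety is normal exactly when it has one analytic branch at each point.

## §3. The orthogonal orbit closures are log canonical centres

Let $\Delta_a$ be the Gram determinant of $F_a$, and let $D_a\subset\mathcal B$ be its divisor.

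**Proposition 3.1.** *Let $u_1,\dots,u_n\in[0,\frac12]$ be rational numbers, and put $c_a=\frac12+u_a-u_{a+1}$. Then $(\mathcal B,\sum_{a=1}^{n-1}c_aD_a)$ is log canonical.*

The proof combines an antidiagonal degeneration, as in [KM05], with a rank one reduction in the style of Gindikin and Karpelevich.

*Proof.* We may assume that the $u_a$ are distinct and lie in $(0,\frac12)$. Fix a Hermitian metric on $E$ and compute $|\Delta_a|$ in unitary bases. We show that
$$I(u)=\int_{\mathcal B}\prod_a|\Delta_a|^{-2c_a}<\infty .$$

Suppose first that $u$ is increasing, so that all $c_a<\frac12$. The maps which send a basis of $E$ to its flag and to its Gram matrix are smooth. So we may replace the $\Delta_a$ by the leading principal minors of a symmetric matrix $(x_{ij})$.

The substitution $x_{ij}\mapsto t^{ij}x_{ij}$ degenerates these minors to their antidiagonal terms. These are monomials in disjoint sets of variables, with exponents at most $2$. The degenerate integrand is therefore locally integrable. By semicontinuity of singularity exponents [DK01], the original one is integrable near the origin. By homogeneity it is locally integrable everywhere.

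Now suppose that $t=u_a-u_{a+1}>0$. Let $u'$ be obtained by exchanging $u_a$ and $u_{a+1}$. This replaces $c_a=\frac12+t$ by $\frac12-t$, and adds $t$ to $c_{a-1}$ and $c_{a+1}$.

Fix all members of the flag except $F_a$. On the line $\mathbb P(F_{a+1}/F_{a-1})$, the section $\Delta_a$ is a binary quadratic form $q$. By Sylvester's identity $|\det q|=|\Delta_{a-1}\Delta_{a+1}|$, where $|\Delta_0|$ and $|\Delta_n|$ are constants. We claim that
$$\int_{\mathbb P^1}|q|^{-1-2t}\ \leq\ C\,|\det q|^{-2t}\int_{\mathbb P^1}|q|^{-1+2t}.$$
Both sides have the same degree in $q$, so let $\|q\|=1$. Then the integral on the right is bounded below. If $d$ is the distance between the roots of $q$, then $|\det q|$ is comparable to $d^2$. Since $0<t<\frac12$, we have
$$\int_{\mathbb C}|\zeta(\zeta-d)|^{-1-2t}=C'd^{-4t},$$
and the claim follows.

Thus $I(u)\leq C\,I(u')$. Finitely many such exchanges make $u$ increasing. ∎

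Next we describe the normal space to an orbit. Let $\dot y$ be the permutation matrix of $y$. A change of adapted basis acts on Gram matrices by $M\mapsto b^tMb$, with $b$ upper triangular. The tangent space to the orbit of $\dot y$ consists of the symmetric matrices which vanish on
$$N(y)=\{(i,j)\mid j<y(i),\ i<y(j)\}.$$
So the symmetric matrices $\dot y+\sum_{N(y)}x_{ij}E_{ij}$ form a transversal slice.

Put $\tau_i=y(i)-i$. The one-parameter subgroup
$$e_i\mapsto t^{-\tau_i}e_i \tag{3.1}$$
lies in $K$ and fixes the flag. It multiplies $x_{ij}$ by $t^{\tau_i+\tau_j}$, and on $N(y)$ we have
$$\tau_i+\tau_j=(y(i)-j)+(y(j)-i)>0 .$$
Hence (3.1) acts on the normal space to $\mathcal O_y$ with positive weights.

**Proposition 3.2.** *Let $y\neq1$. Put $u_i=\frac12$ at the openers of $y$, $u_i=0$ at the closers, and $u_i=\frac14$ at the fixed points. Then the components of $\overline{\mathcal O}_y$ are log canonical centres of the pair in Proposition 3.1.*

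*Proof.* Consider the monomial valuation $v(x_{ij})=\tau_i+\tau_j$ on the slice. It is centred at the origin, so it suffices to show that its log discrepancy is zero. We call a pair $p<q$ with $y(p)=q$ an *arc*.

The minor $\Delta_a$ is homogeneous of weight $2\sum_{i\leq a}\tau_i$. This equals $2\sum(q-p)$, summed over the arcs with $p\leq a<q$. Therefore
$$\sum_ac_av(\Delta_a)=\sum_{\rm arcs}2(q-p)\Big(\frac{q-p}2+u_p-u_q\Big)=\sum_{\rm arcs}(q-p)(q-p+1).$$

Let $n_i$ be the number of elements in the $i$-th row of $N(y)$. We have $(i,i)\in N(y)$ exactly when $i$ is an opener. So the sum of the weights of the coordinates is $\sum_{\rm arcs}(q-p)(n_p-n_q+1)$.

Fix an arc. Since $y$ is an involution, the numbers $\#\{j<q\mid y(j)<p\}$ and $\#\{j<p\mid y(j)<q\}$ have a common value $r$. Then $n_p=q-1-r$ and $n_q=p-1-r$. Thus $n_p-n_q=q-p$, and the two sums agree. ∎

Theorem 1.2 a) now follows from Theorem 2.1 a). Notice that in Proposition 3.2 the coefficient $c_a$ vanishes exactly when $(a,a+1)$ is a valley.

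## §4. Counting the branches

Let $\hat{\mathcal O}\to\mathcal O$ be a finite equivariant covering of a $K$-orbit in a full or partial flag variety, and let $F\in\overline{\mathcal O}$. A *branch of $\hat{\mathcal O}$ at $F$* is a point over $F$ in the normalization of $\overline{\mathcal O}$ in $\hat{\mathcal O}$. Equivalently, it is a connected component of the part of $\hat{\mathcal O}$ over a small ball around $F$.

Suppose that $S$ is a transversal slice at $F$, contracted to $F$ by a one-parameter subgroup of $K$. The action map from $K\times S$ is smooth, so the part of the normalization over $S$ is normal. It is finite over $S$, so by contraction each of its components has exactly one point over $F$. Hence:

(∗) *The branches at $F$ correspond to the connected components of the smooth variety $\hat{\mathcal O}|_S$.*

For $F\in\mathcal O_y$ put
$$h_y(a)=\dim\operatorname{rad}F_a,\qquad Q_a(F)=F_a/\operatorname{rad}F_a .$$
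The difference $h_y(a)-h_y(a-1)$ is $1$ if $a$ is an opener, $-1$ if $a$ is a closer, and $0$ if $a$ is a fixed point. An *orientation* of $Q_a$ is one of the two elements $o\in\det Q_a$ with $\langle o,o\rangle=1$.

If $a$ is an opener, then $Q_{a-1}=Q_a$. If $a$ is a closer, the image of $\operatorname{rad}F_{a-1}$ in $Q_a$ is an isotropic line $\ell$, and $Q_{a-1}=\ell^\perp/\ell$. In this case choose $l\in\ell$ and $l'\in Q_a$ with $\langle l,l'\rangle=1$, and send an orientation $o$ to $\sqrt{-1}\,o\wedge l\wedge l'$. In both cases we get a bijection between the orientations of $Q_{a-1}$ and those of $Q_a$. It is continuous on the set of all flags whose radicals at $a-1$ and $a$ have the given dimensions.

A *framing* of $F$ is a sequence of orientations $o_a$ of $Q_a$, with $o_0=1$, which is compatible with these bijections. The framed flags form a Galois covering $\hat{\mathcal O}_y\to\mathcal O_y$. Each fixed point $f$ of $y$ gives a deck transformation, which reverses all $o_a$ with $a\geq f$.

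If $z\geq y$, then $h_z\geq h_y$. We call $a$ a *contact* of $(y,z)$ if $h_z(a)=h_y(a)$. The spaces $Q_a$ form a nondegenerate quadratic bundle over the set where $\dim\operatorname{rad}F_a$ is constant. So a branch of $\hat{\mathcal O}_y$ at $F\in\mathcal O_z$ has a *limit orientation* of $Q_a(F)$ at each contact $a$.

**Proposition 4.1.** *A branch of $\hat{\mathcal O}_y$ at $F\in\mathcal O_z$ is determined by its limit orientations at the contacts.*

*Proof.* We use induction on the codimension of $\mathcal O_z$, raising the orbit by a minimal parabolic as in [RS90], [B01]. If $z=1$, then $y=1$, every $a$ is a contact, and the claim is clear.

Otherwise choose $i$ with $z(i)>z(i+1)$. Let $\pi$ be the $\mathbb P^1$-bundle which forgets $F_i$. Let $\mathcal O_{y'}$ and $\mathcal O_{z'}$ be the open orbits in $\pi^{-1}\pi(\mathcal O_y)$ and $\pi^{-1}\pi(\mathcal O_z)$. Then $\mathcal O_{z'}$ is larger than $\mathcal O_z$. Forgetting $F_i$ and $o_i$ maps $\hat{\mathcal O}_{y'}$ onto a covering $\check{\mathcal O}$ of $\pi(\mathcal O_y)$.

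*Step 1. Both $\hat{\mathcal O}_{y'}$ and $\hat{\mathcal O}_y$ map onto $\check{\mathcal O}$ with connected fibres.*

Suppose that $y'$ fixes $i$ and $i+1$. Then $Q_{i+1}=Q_{i-1}\perp H$ with $H$ a nondegenerate plane, and the fibre of $\pi$ is $\mathbb P(H)$. The fibre of $\hat{\mathcal O}_{y'}\to\check{\mathcal O}$ is the conic of unit vectors in $H$, which is connected. If $y\neq y'$, then $\mathcal O_y$ meets $\mathbb P(H)$ in the two isotropic lines. They give the two opposite bijections between the orientations of $Q_{i-1}$ and $Q_{i+1}$. So $\hat{\mathcal O}_y\to\check{\mathcal O}$ is bijective.

In all other cases the fibre of $\pi$ is the union of an affine line in $\mathcal O_{y'}$ and one point of a smaller orbit. The orientation $o_i$ is determined by $o_{i-1}$ or by $o_{i+1}$. For both orbits, $o_{i-1}$ and $o_{i+1}$ are independent if one of $i,i+1$ is fixed, and determine each other if neither is. By equivariance, the two rules in the latter case differ by a constant sign. We absorb this sign by reversing all $o_a$ with $a>i$ on the smaller orbit. The fibres are then affine lines or points.

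*Step 2. Distinct branches of $\hat{\mathcal O}_y$ at $F$ give distinct branches of $\check{\mathcal O}$ at $\pi(F)$.*

Use the subgroup (3.1) for $z$. It acts linearly on the big cell centred at $\pi(F)$. Let $S$ be an invariant linear complement in this cell to the tangent space of the orbit. Its weights are positive, because they occur in the normal space to $\mathcal O_z$.

The tangent direction $e_i\mapsto e_i+se_{i+1}$ of the fibre of $\pi$ changes the Gram entry $(i,z(i+1))\in N(z)$. So it is not tangent to $\mathcal O_z$, and it has positive weight. Therefore the big cell centred at $F$ meets $\pi^{-1}(S)$ in a contracted transversal slice $S\times\mathbb A^1$ at $F$.

The variety $\hat{\mathcal O}_y|_{S\times\mathbb A^1}$ is Zariski open in the smooth variety $\hat{\mathcal O}_y|_{\pi^{-1}(S)}$. Its components therefore inject into those of the latter. By Step 1 these correspond to the components of $\check{\mathcal O}|_S$. Now apply (∗).

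*Step 3. The induction.*

Take two branches at $F$ with the same limit orientations. Choose $F'\in\mathcal O_{z'}$ with $\pi(F')=\pi(F)$. Since $\mathcal O_{y'}$ is dense in $\pi^{-1}\pi(\mathcal O_y)$, the images of our branches lift to two branches of $\hat{\mathcal O}_{y'}$ at $F'$. The contacts $a\neq i$ of $(y',z')$ are those of $(y,z)$, and the lifts have the same limit orientations there.

Suppose that $i$ is also a contact of $(y',z')$. Since $y'(i)<y'(i+1)$, one of the following cases occurs.

* $y'$ fixes $i$ and $i+1$. Then we may reverse $o_i$ in one of the lifts to make the limits agree.
* $i+1$ is an opener of $y'$. Then $h_{y'}(i+1)=h_{z'}(i)+1\geq h_{z'}(i+1)$. So $i+1$ is a contact, and the limit of $o_{i+1}$ determines that of $o_i$.
* $i$ is a closer of $y'$. In the same way $i-1$ is a contact, and the limit of $o_{i-1}$ determines that of $o_i$.

So the lifts have the same limit orientations at all contacts. By induction they coincide, and by Step 2 so do the original branches. ∎

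*Proof of Theorem 1.2 b), c).* We begin with the upper bounds. Fix one branch of $\hat{\mathcal O}_y$ at $F\in\mathcal O_z$. By Proposition 4.1 any other branch is determined by the signs $\eta_a$ by which their limit orientations differ. Here $0$ and $n$ are contacts, and $\eta_0=1$. Let $a<b$ be consecutive contacts.

If $y$ has a fixed point in $(a,b]$, a deck transformation changes $\eta_a\eta_b$ and none of the other consecutive products.

If $(a,b]$ contains no fixed point and no valley, it consists of openers followed by closers. Then $h_y$ is the highest possible path between its values at $a$ and $b$. So $h_z=h_y$ on $[a,b]$, which forces $b=a+1$ and $\eta_a=\eta_b$.

Thus a branch of $\mathcal O_y$ is determined by at most $k$ signs, and there are at most $2^k$ branches. If $y$ has no fixed point, then $\hat{\mathcal O}_y=\mathcal O_y$, and $o_n\in\det E$ is constant on each component. On one component the product of the signs is therefore $\eta_n=1$. For $k\ge1$ this leaves at most $2^{k-1}$ branches.

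Now we show that the bounds are attained. At a valley $(i,i+1)$ there are arcs $(p,i)$ and $(i+1,q)$. Replace them by the arc $(p,q)$ and the fixed points $i$, $i+1$. This replaces a pattern $2143$ by $4231$, so it goes up in the Bruhat order. It changes the function $h$ only at $i$, and it keeps the other valleys. Doing this for all valleys gives an involution $z\geq y$.

Let $F\in\mathcal O_z$ have the adapted basis $(e_j)$. For each valley $(i,i+1)$ of $y$, both $i-1$ and $i+1$ are contacts. So a branch of $\mathcal O_y$ at $F$ gives a bijection between the orientations of $Q_{i-1}(F)$ and $Q_{i+1}(F)$. The reflection in $e_i$ fixes $F$ and reverses this bijection. It preserves the bijections attached to the other valleys.

Hence there are $2^k$ branches at $F$. If $\mathcal O_y$ has two components, the reflections exchange them, so each has $2^{k-1}$ branches. The statements on normality follow from part a). ∎

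## §5. The gradings of types $B$, $C$, $D$

We use the symmetric form of Zelevinsky's map [Z85], which is due to Kinser, Lanini and Rajchgot [KLR24]. We include the argument, since we need to locate the valleys.

*Proof of Theorem 1.1.* Multiply the given form on $V_a\times V_{-a}$ by $(-1)^{\lfloor a\rfloor}$. For a symmetric grading this gives a symmetric form $\langle\ ,\ \rangle$, for which $\mathfrak g_1$ is the space of self-adjoint operators of degree $1$. The group $L$ does not change. Let $K$ be the orthogonal group of the new form.

Let $W$ be the partial flag $W_a=\bigoplus_{b\leq a}V_b$, and let $\mathcal P$ be the variety of flags of this type. Since $W_a^\perp=W_{-a-1}$, the orbit $KW$ is the unique closed orbit in $\mathcal P$.

Let $S$ be the affine space of self-adjoint operators $s=1+x_1+x_2+\cdots$ with $\deg x_j=j$. Define $\iota:S\to\mathcal P$ by $\iota(s)=s^{1/2}W$, using the unipotent square root. The tangent space $T_W\mathcal P$ is the space of operators of positive degree, and the skew-adjoint ones are tangent to $KW$. So $\iota$ is an $L$-equivariant transversal slice, and the grading contracts it. It follows that $K\times S\to\mathcal P$ is smooth and surjective.

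The $K$-orbit of $F=\iota(s)$ is determined by the numbers $\dim(F_a\cap F_b^\perp)$. They can be computed on $W$ with the form $\langle\,\cdot\,,s\,\cdot\,\rangle$. The condition that $F_a\perp F_b$ whenever $a+b\leq-2$ says that $x_j=0$ for $j\geq2$.

Now let $s=1+e$ and $a+b\geq-2$. The orthogonal of $W_b$ is $(1+e)^{-1}W_{-b-1}$. Its elements are determined freely by their components of degree at most $-b-1$. Such an element lies in $W_a$ exactly when $e^{a+b+2}$ kills its component of degree $-b-1$. So
$$\dim(F_a\cap F_b^\perp)=\dim W_{-b-1}-\operatorname{rank}(e^{a+b+2}:V_{-b-1}\to V_{a+1}). \tag{5.1}$$
These ranks determine $Le$. Hence the preimage in $S$ of the orbit of $\iota(1+e)$ is $1+Le$.

Let $\mathcal O_y$ be the open orbit in the preimage of $K\iota(1+e)$ in $\mathcal B$. We have shown that $\overline{Le}$ and $\overline{\mathcal O}_y$ have the same singularities, up to smooth factors.

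Divide $\{1,\dots,\dim V\}$ into consecutive blocks of sizes $\dim V_a$. The involution $y$ is increasing on each block. So a block consists of closers, then fixed points, then openers, and no arc lies inside a block.

Let $n_{ab}$ be the number of elements of block $a$ which $y$ sends to block $b$. It is zero for $a+b\leq-2$. Taking second differences in (5.1) gives
$$n_{a,-a-1}=\operatorname{rank}(e:V_a\to V_{a+1}),\qquad n_{ab}=m[-b,a]\quad\text{for }a+b\geq0 .$$

In particular the blocks with $a<0$ contain no closers. A block $q\geq0$ contains $m[-q,q]$ fixed points. It contains an opener exactly when there is a chain $[-p,q]$ with $p>q$. In that case the dual chain $[-q,p]$ shows that $n_{q,-q-1}>0$, so the block begins with a closer.

Therefore no valley lies across two blocks, and block $q$ contains a valley exactly when $q$ is a defect. Thus $y$ has $k$ valleys.

If $\mathfrak g=\mathfrak{sp}(V)$ or $V_0=0$, then $L=G_0$. If $\mathfrak g=\mathfrak{so}(V)$ and $e$ has a centred chain, then a centred chain splits off as an orthogonal summand. Multiplication by $-1$ on it lies in $L\setminus G_0$, so $Le=G_0e$. In these cases we apply Theorem 1.2 a), b). Note that for $\mathfrak{so}(V)$ a defect forces $V_0\neq0$.

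In the remaining case $y$ has no fixed point, and $L$ meets both components of $K$. The two components of $Le$ then correspond to the two components of $\mathcal O_y$. We apply Theorem 1.2 a), together with b) if $k=0$ and with c) if $k\geq1$. ∎

♠ Consider $\operatorname{Hom}(\mathbb C^d,\mathbb C^n)$ with the action of $GL_d\times SO_n$. Let $e$ have rank $s+t$, and let the form have rank $s$ on its image. Then $m[-1,1]=s$, $m[-1,0]=t$ and $m[0,0]=n-s-2t$. So $\overline{G_0e}$ is non-normal exactly when $s>0$, $t>0$ and $n=s+2t$.

♠ The case $(d,n,s,t)=(3,4,2,1)$ is the hyperdeterminant of format $2\times2\times3$. This hypersurface is a retract of the orbit closures $\overline{\mathcal O}_8$ and $\overline{\mathcal O}_9$ for $(E_6,\alpha_4)$. So these are not normal, although the table in [KW12, 5.4] marks them as normal.

♠ For $\mathfrak{sp}_6$ with graded dimensions $1,2,2,1$, the space $\mathfrak g_1$ consists of pairs $(v,q)$, with $v\in\mathbb C^2$ and $q$ a binary quadratic form. The generic point of the hypersurface $q(v)=0$ has the chains $[-\frac32,\frac12]$ and $[-\frac12,\frac32]$, hence one defect. The two branches along $v=0$ are given by the two roots of $q$.

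## §6. Collapsing of bundles that are not semisimple

Let $G$ be a connected reductive group. Let $B$ be the Borel subgroup given by the positive roots, and let $\rho$ be their half sum. Let $V$ now be any $G$-module, with its weights $\beta$ listed with multiplicity.

Let $\chi$ be a dominant rational cocharacter, and put
$$U=\bigoplus_{\beta(\chi)\geq1}V_\beta,\qquad Z=G\times_BU\ \subset\ X=G/B\times V .$$
We write $\mathcal L_\nu=G\times_B\mathbb C_{-\nu}$, and we let $V(\nu)$ be the irreducible module of highest weight $\nu$.

Every orbit closure $\overline{G_0e}\subset\mathfrak g_1$ has the form $G_0U$. One takes $\chi=h/2$, where $(e,h,f)$ is a graded $\mathfrak{sl}_2$-triple with $h$ dominant.

**Theorem 6.1.** *Choose rational numbers $c_\beta\in[0,1]$ for the weights with $\beta(\chi)=1$, and put*
$$\lambda=2\rho+\sum_{\beta(\chi)<1}\beta+\sum_{\beta(\chi)=1}c_\beta\beta .$$

*a) If $\lambda$ is dominant, then $GU$ is Du Bois.*

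*b) If $\lambda$ is strictly dominant, then $GU$ is normal with rational singularities. Moreover, for every dominant $\nu$ we have $H^i(Z,\mathcal L_\nu)=0$ for $i>0$, and $V(\nu)^*$ generates $H^0(Z,\mathcal L_\nu)$ over $\mathbb C[V]$.*

*Proof.* We may assume $U\neq V$. Put $c_\beta=1$ if $\beta(\chi)<1$, and $c_\beta=0$ if $\beta(\chi)>1$. Let $j=\sum c_\beta$ and $\gamma=\sum c_\beta\beta$.

Take $\epsilon=0$ in case a), and a small rational $\epsilon>0$ in case b). The weights $\mu=2(1-\epsilon)\rho$ and $\kappa=\mu+\gamma$ are dominant. We construct a log canonical pair $(X,\Delta)$, with $\Delta\sim_{\mathbb Q}\mathcal L_\mu$, which has $Z$ as a log canonical centre.

Choose $N$ so that $Nj$, $N\mu$, $N\kappa$ are integral, and consider the $G$-module
$$M=V^{\otimes Nj}\otimes V(N\mu)\otimes\operatorname{End}V(N\kappa),$$
where $g$ acts on the last factor by $A\mapsto Ag^{-1}$. Fix norms invariant under a maximal compact subgroup $G_c$. For $(b,x)\in X$ put
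$$w(b,x)=x^{\otimes Nj}\otimes v_b\otimes\mathrm{id},$$
where $v_b$ is a unit highest weight vector for the Borel subgroup $b$.

Choose $d>1$ so that the invariants of degree $d$ define the nullcone of $M$. Composing a basis of these invariants with $w$ gives sections $s_i$ of $\mathcal L_{dN\mu}$ on $X$. The ideal $\mathfrak a$ which they generate is $G$-stable, because left multiplication on the last factor of $M$ preserves the space of invariants. Put
$$\Phi=\max_i|s_i|^{1/dN},\qquad \phi_g=\|g^{-1}w\|^{1/N}.$$

*Step 1. We have $\inf_g\phi_g\leq C_0\Phi$.*

This is the argument of Kempf and Ness [KN79]. The vectors of minimal norm in their orbits form a closed cone in $M$. This cone meets every orbit closure, and it meets the nullcone only at $0$. On its unit sphere, the largest absolute value of the chosen invariants is therefore bounded below.

*Step 2. An integral estimate.*

Let $g\in G_ce^HG_c$ with $H$ real and dominant, and let $\tau<1$ be close to $1$. Put $X_1=G/B\times\{\|x\|\leq1\}$. We claim that
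$$\int_{X_1}\phi_g^{-2\tau}\ \leq\ C_\tau\,e^{-4\rho(H)}. \tag{6.1}$$
We may take $g=e^H$. For the first and third factors of $\phi_g$ we use
$$\|e^{-H}x\|^j\geq e^{-\gamma(H)}\prod|x_\beta|^{c_\beta},\qquad\|e^H\|^{1/N}\geq e^{\kappa(H)}.$$
Since $\tau c_\beta<1$, these two factors contribute at most $Ce^{-2\tau\mu(H)}$ to the integral.

Let $J_H$ be the real Jacobian of $b\mapsto e^{-H}b$ on $G/B$. Then $J_H(b)=\|e^{-H}v'_b\|^{-2}$, where $v'_b\in V(2\rho)$ is a unit highest weight vector for $b$. Put $\eta=1-\tau(1-\epsilon)$, and let $\sigma(b)$ be the coordinate of $v'_b$ of weight $2\rho$. By a change of variables, the second factor contributes
$$\int J_H^{1-\eta}=\int J_{-H}^{\eta}\ \leq\ e^{-4\eta\rho(H)}\int|\sigma|^{-2\eta}.$$
The last integral is finite, since $\eta$ is small. Finally $2\tau\mu+4\eta\rho=4\rho$, which proves (6.1).

*Step 3. The pair $(X,\mathfrak a^{1/dN})$ is log canonical.*

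Let $A_r=\{\Phi\leq r\}\cap X_1$. By Step 1 this compact set is covered by the open sets $\{\phi_g<2C_0r\}$. So a bounded set of elements $g$ suffices to cover it.

The infimum of the possible bounds on $\|g\|+\|g^{-1}\|$, taken in a faithful representation, is a semialgebraic function of $r$. It is therefore at most a power of $1/r$ for small $r$. Thus only elements with $\|H\|\leq C|\log r|$ are needed.

Multiplying $g$ on the right by an element of a fixed compact neighbourhood of $1$ changes $\phi_g$ by a bounded factor. The Haar measure has density at most $Ce^{4\rho(H)}$ in the Cartan decomposition. Hence (6.1) gives
$$r^{-2\tau}\operatorname{vol}(A_r)\ \leq\ C\int_{\|H\|\leq C|\log r|}\Big(\int_{X_1}\phi_g^{-2\tau}\Big)dg\ \leq\ C|\log r|^{\operatorname{rank}G}.$$
This holds for all $\tau<1$ close to $1$. So $\Phi^{-2\tau}$ is integrable on $X_1$ for every $0<\tau<1$. By homogeneity it is locally integrable on $X$.

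*Step 4. $Z$ is a log canonical centre.*

By $G$-invariance it suffices to work on the fibre $V$ over the point $B$. The monomial valuation $v(x_\beta)=\max(1-\beta(\chi),0)$ has centre $U$. The sum of its weights is $j-\gamma(\chi)$.

Substitute $x_\beta=t^{v(x_\beta)}u_\beta$ and act by $\chi(t)$, which does not change the invariants. The three factors of $w$ then have orders at least $Nj$, $N\mu(\chi)$ and $-N\kappa(\chi)$ in $t$. So $v(\mathfrak a)/dN\geq j-\gamma(\chi)$. The log discrepancy of $v$ is thus at most zero, and by Step 3 it is zero.

*Step 5. Conclusion.*

Let $\Delta$ be $1/dN$ times the divisor of a general linear combination of the $s_i$. By Bertini's theorem on a log resolution of $\mathfrak a$, the pair $(X,\Delta)$ is log canonical and has $Z$ as a centre. We have $K_X+\Delta\sim_{\mathbb Q}\mathcal L_{-2\epsilon\rho}$.

In case a) we apply Theorem 2.1 b) to $X\to V$. In case b), Theorem 2.1 c) gives $H^i(X,\mathcal I_Z\otimes\mathcal L_\nu)=0$ for $i>0$. With the Borel–Weil–Bott theorem this yields the statements on $\mathcal L_\nu$.

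For $\nu=0$ they say that the collapsing $q:Z\to GU$ satisfies $Rq_*\mathcal O_Z=\mathcal O_{GU}$. So $GU$ is normal, and it has rational singularities by Kovács's criterion [Ko00]. ∎

**Remark 6.2.** Kempf [K76] treats the case where $U$ is the space of invariants in $V$ of the unipotent radical of a parabolic subgroup; see [L20] for extensions in that setting. After enlarging $G$ by a torus which scales the irreducible summands of $V$, we can choose $\chi$ equal to $1$ on all weights of $U$. Taking all $c_\beta=1$ makes $\lambda-2\rho$ central, and we recover his theorem.

In a simply laced grading, the strings of roots in $\mathfrak g_1$ have at most two elements. Taking all $c_\beta=0$ gives the following rule.

**Corollary 6.3.** *Let $\mathfrak g$ be simply laced, and let $U\subset\mathfrak g_1$ be as above. For a simple root $\alpha$ of $G_0$, let $k_\alpha$ be the number of weights $\beta$ of $U$ such that $\beta-\alpha$ is a weight of $\mathfrak g_1/U$. If all $k_\alpha\leq2$, then $G_0U$ is Du Bois. If all $k_\alpha\leq1$, it is normal with rational singularities.*

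♠ Consider $(E_6,\alpha_4)$, that is $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^3$, with the weight vectors $[a;i;u]$ of [KW12]. The orbit closure $\overline{\mathcal O}_{15}$ comes from the span $U$ of those with $a+i+u\leq5$. Take $c=1$ on $[1;1;3]$ and $[1;3;1]$. Take $c=\frac23$ on $[1;2;2]$, $[2;1;2]$ and $[2;2;1]$. Then $\lambda=\rho/3$ on the semisimple part of $G_0$. This recovers the normality and rational singularities of $\overline{\mathcal O}_{15}$ by hand.

♠ Consider $(E_8,\alpha_5)$, that is $\mathbb C^4\otimes\bigwedge^2\mathbb C^5$. Let $U$ be spanned by the roots of degree $1$ and height at least $7$. For those of height $7$, written in the numbering of Bourbaki, take:

| $\beta$ | 11221000 | 11121100 | 11111110 | 10111111 | 01121110 | 01111111 |
|---|---|---|---|---|---|---|
| $10c_\beta$ | 6 | 6 | 5 | 6 | 2 | 2 |

The pairings of $10\lambda$ with $\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_6,\alpha_7,\alpha_8$ are $3,1,2,1,10,1,1$. So the orbit closure $G_0U$ is normal with rational singularities.

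## §7. Conclusions

Theorem 1.1, together with the known results for type $A$ and for the alternating gradings, gives the following picture.

**Proposition 7.1.** *Let $\mathfrak g$ be a classical Lie algebra with any $\mathbb Z$-grading.*

*a) Every orbit closure in $\mathfrak g_1$ is Du Bois.*

*b) An orbit closure is normal if and only if it is unibranch at every point.*

*c) The non-normal orbit closures are exactly those with $k'>0$ in Theorem 1.1.*

Parts a) and b) fail in the exceptional types. For $(G_2,\alpha_2)$ the discriminant of binary cubics has a cusp along the cone over the twisted cubic, so it is unibranch but not seminormal. In the exceptional types, Theorem 6.1 gives only a sufficient condition. We have not determined which of the orbit closures in Theorems 1.1 and 1.2 are Cohen–Macaulay or Gorenstein.
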